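# Metabelian Carathéodory coverings of compact complex manifolds

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $H^\infty(X)$ be the algebra of bounded holomorphic functions on a complex space $X$. One calls $X$ *Liouville* if this algebra reduces to the constants, and *Carathéodory hyperbolic* if it separates points. Building on a construction of Lyons and Sullivan [LySu], Lin and Zaidenberg [LZ, Theorem 3.1] proved that every compact Riemann surface of genus at least $2$ has a Carathéodory hyperbolic covering with a metabelian Galois group. This paper is concerned with the range of that theorem.

*Which compact complex manifolds have such a covering, and how small can its Galois group be?*

Some restrictions are known. Nilpotent coverings of a compact base are Liouville [Li]. Over a Kähler base so are the metabelian coverings whose group has first Betti number at most $2$ [LZ, Corollary 1.8]. After work of Arapura and Nori [AN], Campana [Ca] and Brudnyi [Br], Delzant [Dz2] showed that a compact Kähler manifold with a solvable, not almost nilpotent, covering has a finite covering fibred over a hyperbolic curve. This produces one curve, but it does not describe the bounded functions.

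We show that products of curves account for all the examples, in every dimension and without a Kähler assumption. A compact complex manifold has an almost metabelian covering which is Carathéodory hyperbolic off a proper analytic subset *if and only if* one of its finite coverings maps bimeromorphically onto a subvariety of a product of curves of genus at least $2$. There is a parallel equivalence between separation of points up to finite ambiguity and finite maps (Theorem 4.1).

For separation of *all* points a gap remains. It is necessary that a finite covering be the normalization of such a subvariety, and sufficient that it inject into such a product. For metabelian coverings we prove that injectivity is also necessary under a hypothesis which holds, for instance, when the base has at most three hyperbolic pencils (Theorem 4.6). We have not been able to remove that hypothesis.

In §1 we collect the known results that we need and add two consequences of the maximum principle. In §2 we find the exact threshold for the first Betti number: a metabelian covering of a compact Kähler manifold is Liouville whenever its group has $b_1\le3$, while $b_1=4$ occurs for a Carathéodory hyperbolic one. The corresponding Liouville statement for harmonic functions is false.

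In §3 we strengthen the theorem of Lin and Zaidenberg in dimension one: the covering can be taken abelian-by-$\mathbb Z^3$ and Carathéodory *complete*. The classification occupies §4.

Manifolds and spaces are connected and of positive dimension unless they arise as fibres, fibre products or images. Coverings are unramified. A covering is called metabelian, almost metabelian, etc., if it is Galois with such a group; "almost" refers to a subgroup of finite index. A *product of curves* always means a product of compact Riemann surfaces of genus at least $2$. The unit disc is denoted by $\mathbb D$.

## §1. Periods and pencils

***Known results***

**1.1. Definitions.** Let a group $G$ act holomorphically on $X$. An element of $G$ is a *period* if it fixes every $f\in H^\infty(X)$. The action is *ultra-Liouville* if every bounded continuous $G$-invariant plurisubharmonic function is constant. Put $FC_0(G)=1$, and let $FC_{m+1}(G)$ consist of the elements whose conjugacy class in $G/FC_m(G)$ is finite. A *Varopoulos group* is a group containing $1$, $\mathbb Z$ or $\mathbb Z^2$ with finite index.

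**1.2. Theorem** [Li, VSCC, LZ].

*a) If $G$ acts cocompactly on $X$, every element of every $FC_m(G)$ is a period. In particular, $X$ is Liouville if $G$ is almost nilpotent.*

*b) If the action is ultra-Liouville, then $\sup_{g\in G}|f(gx)|=\|f\|_\infty$ for all $f\in H^\infty(X)$ and $x\in X$.*

*c) On a Galois covering of a compact Riemannian manifold with a Varopoulos group, all bounded subharmonic functions are constant.*

See [LZ], Corollary 2.5, Proposition 1.16(b) and Theorem 1.4, respectively.

**1.3. Definition.** Let $M$ be a projective manifold with universal covering $\widetilde M$ and fundamental group $\Gamma$. Let $\phi:M\to C$ be a holomorphic map with connected fibres onto a curve. Mark each point of $C$ with the greatest common divisor of the multiplicities in its fibre. We call $\phi$ a *pencil* if the resulting orbifold is hyperbolic, that is, equals $\mathbb D/\Gamma_\phi$ for a cocompact Fuchsian group $\Gamma_\phi$. Pencils with the same fibres are identified.

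A pencil induces an epimorphism $\phi_*:\Gamma\to\Gamma_\phi$ and an equivariant holomorphic map $\widetilde M\to\mathbb D$. The kernel $L$ of $\phi_*$ is the image of the fundamental group of a smooth fibre, and $\widetilde M/L\to\mathbb D$ is proper with connected fibres (see [Dz1, §4.1]).

**1.4. Theorem** [Dz1, De]. *Let $M$ be projective.*

*a) $M$ has finitely many pencils.*

*b) Let $\kappa$ be a finitely generated field and $\chi:\Gamma\to\kappa^*$ a character with infinite image. If $H^1(\Gamma,\kappa_\chi)\ne0$, then $\chi$ factors through $\phi_*$ for some pencil $\phi$.*

*c) Let $F$ be a smooth fibre of a pencil. The Zariski closure of the monodromy group in $GL(H_1(F,\mathbb Q))$ has semisimple identity component.*

Parts (a) and (b) are due to Delzant [Dz1]; in characteristic $0$ one embeds $\kappa$ in $\mathbb C$. Part (c) is due to Deligne [De, 4.2.9].

***Two applications of the maximum principle***

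We give $H^\infty(X)$ the topology of locally uniform convergence, so that its closed balls are compact. The first lemma is the familiar extremal argument of Dynkin, Malyutov and Margulis (see the end of §1 in [LZ]). The second extends Myrberg's classical observation on two-sheeted discs.

**1.5. Lemma.** *Let $a\in\operatorname{Aut}X$, and let $\mathcal F\subset H^\infty(X)$ be bounded and compact. If $v(x)=\max_{f\in\mathcal F}|f(ax)-f(x)|$ attains its maximum on $X$, then $v=0$.*

*Proof.* Choose $f$ and $x$ realizing the maximum. Then $f\circ a-f$ is a constant $c$ with $|c|=\max v$. Since $f(a^nx)=f(x)+nc$ is bounded, $c=0$. $\square$

**1.6. Lemma.** *Let $p:S\to S'$ be a finite surjective holomorphic map of connected normal spaces, equivariant for a group that acts cocompactly on $S$. Then $H^\infty(S)=p^*H^\infty(S')$.*

*Proof.* The map $p$ is open and proper, hence so is the first projection of $T=S\times_{S'}S$ to $S$. In particular, the diagonal action on $T$ is cocompact. Therefore $|f(x')-f(x)|$ attains its maximum over all $(x,x')\in T$ and all $f$ in the unit ball of $H^\infty(S)$.

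For an extremal $f$, the difference $f(x')-f(x)$ equals a constant $c$ of maximal modulus on some connected component of $T$. This component projects onto $S$. Thus $f(S)+c\subset f(S)$, which forces $c=0$. So every bounded holomorphic function is constant on the fibres of $p$, and it descends because $S'$ is normal. $\square$

## §2. A Liouville theorem for metabelian coverings

For a Galois covering $X\to M$ of a compact Kähler manifold, with group $G$, let $q(X)$ be the dimension of the space of holomorphic $1$-forms on $M$ that become exact on $X$. The periods of their real parts give homomorphisms $G\to\mathbb R$, so $2q(X)\le b_1(G)$.

**2.1. Theorem.** *Suppose that the commutator subgroup of $G$ is nilpotent, for instance that $G$ is metabelian. If $q(X)\le1$, and in particular if $b_1(G)\le3$, then $X$ is Liouville.*

*Proof.* Put $A=[G,G]$ and $Y=X/A$. In general $Y$ has nonconstant bounded subharmonic functions. We show that none of them is an envelope of the following kind.

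**Claim.** *Let $\mathcal F\subset H^\infty(X)$ be bounded and compact, and suppose that $v=\max_{h\in\mathcal F}\operatorname{Re}h$ is $A$-invariant. Then $v$ attains its maximum.*

The theorem follows from this. Let $a\in A$ be such that all commutators $[a,b]$, $b\in A$, are periods. For $\mathcal F=\{f\circ a-f:\|f\|_\infty\le1\}$ the envelope is $v=\max_f|f\circ a-f|$, and it is $A$-invariant. By the Claim and Lemma 1.5, $a$ is a period. Induction along the upper central series shows that $A$ consists of periods. Hence $H^\infty(X)=H^\infty(Y)$, which equals $\mathbb C$ by Theorem 1.2(a).

*Proof of the Claim.* We regard $v$ as a bounded continuous subharmonic function on $Y$. By Theorem 1.2(c) we may assume $d=b_1(G)\ge3$.

Let $V$ be the space of real harmonic $1$-forms on $M$ that are exact on $X$. It has dimension $d$, and each of its elements is $\operatorname{Re}\omega$ for a unique holomorphic form $\omega$. Those for which $\operatorname{Im}\omega$ is also exact on $X$ form a subspace $V_0$ of dimension $2q(X)\le2$. Normalize the volume of $M$ to be $1$. Choose an $L^2$-orthonormal basis $\operatorname{Re}\omega_1,\dots,\operatorname{Re}\omega_d$ of $V$ whose first two vectors span a plane containing $V_0$.

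The subspace $V_0$ is cut out by the periods of $\operatorname{Im}\omega$ along finitely many loops $\gamma_m$ in $X$. Hence
$$
|(\lambda_3,\dots,\lambda_d)|\le \mathrm{const}\cdot\max_m\Big|\int_{g\gamma_m}\sum_i\lambda_i\operatorname{Im}\omega_i\Big|
\qquad(\lambda\in\mathbb R^d,\ g\in G),\tag{1}
$$
the integrals being independent of $g$.

The primitives $\xi_i$ of the forms $\operatorname{Re}\omega_i$ are harmonic and define a proper map $\xi:Y\to\mathbb R^d$. Write points of $\mathbb R^d$ as $(s,t)\in\mathbb R^2\times\mathbb R^{d-2}$, and set
$$
r=(|s|^4+|t|^4)^{1/4},\qquad \psi=\log\log r\quad(r\ge3).
$$
The derivatives of $\psi$ of order $j\ge1$ are $O(r^{-j}/\log r)$. We also write $r$ for $r\circ\xi$.

As is usual in homogenization, we add a corrector to $\psi\circ\xi$. By orthonormality there are smooth functions $\chi_{ij}$ on $M$ with $\Delta\chi_{ij}=\delta_{ij}-\langle d\xi_i,d\xi_j\rangle$. The function
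$$
U=\psi(\xi)+\sum_{i,j}\chi_{ij}\,(\partial_i\partial_j\psi)(\xi)
$$
tends to $+\infty$ at infinity in $Y$ and satisfies
$$
\Delta U=(\Delta\psi)(\xi)+O(r^{-3}).\tag{2}
$$

For $\varepsilon>0$ the function $v-\varepsilon U$ attains its maximum over $\{r\ge3\}$. It suffices to show that this happens in a compact set $\{r\le r_0\}$ independent of $\varepsilon$. Indeed, letting $\varepsilon\to0$ then gives $v\le\max_{r\le r_0}v$.

Suppose that $x\in X$ lies over a maximum point and that $r=r(x)$ is large. All constants below are independent of $x$ and $\varepsilon$. Choose $h\in\mathcal F$ with $\operatorname{Re}h(x)=v(x)$. Then
$$
\varepsilon^{-1}\operatorname{Re}(h-h(x))\le U-U(x)\qquad\text{on }\{r\ge3\}.\tag{3}
$$
In particular, $\Delta U(x)\ge0$.

Fix a compact set $T\subset X$ meeting every $G$-orbit, and a relatively compact domain $\Omega$ containing $T$ and the loops $\gamma_m$. Choose $g$ with $x\in gT$. Put $\lambda=\nabla\psi(\xi(x))$ and $\delta=r^{-2}/\log r$. By (3) and Taylor's formula, the harmonic function
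$$
p=\lambda\cdot(\xi-\xi(x))-\varepsilon^{-1}\operatorname{Re}(h-h(x))
$$
is at least $-\mathrm{const}\cdot\delta$ on $g\Omega$. It vanishes at $x$. Harnack's inequality and the interior gradient estimate give $|dp|=O(\delta)$ on the loops $g\gamma_m$.

Now $dp$ is the real part of the holomorphic form $\sum\lambda_i\omega_i-\varepsilon^{-1}dh$, whose imaginary part has the same length. Since $dh$ has no periods, (1) yields
$$
\frac{|t|^3}{r^4\log r}=|\nabla_t\psi|=O(\delta),\qquad\text{that is,}\qquad |t|=O(r^{2/3})
$$
at the point $\xi(x)$.

The function $\Delta\log r$ is smooth off the origin, homogeneous of degree $-2$, and zero on $\{t=0\}$. At $\xi(x)$ it is therefore $O(|t|r^{-3})=O(r^{-7/3})$. Also $|\nabla\log r|^2\ge cr^{-2}$ with $c>0$. Consequently
$$
\Delta\psi=\frac{\Delta\log r}{\log r}-\frac{|\nabla\log r|^2}{\log^2r}\le-\frac{c}{r^2\log^2r}+O(r^{-7/3}).
$$
By (2), $\Delta U(x)<0$ for large $r$. This contradiction proves the Claim and the theorem. $\square$

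**2.2. Remarks.** 1. Both bounds are optimal. The maximal metabelian covering of a curve of genus $2$ is Carathéodory hyperbolic (see §3), and it has $q(X)=2$ and $b_1(G)=4$.

2. The theorem applies to the lamplighter group $(\mathbb Z/2)\wr\mathbb Z^3$. Coverings of compact manifolds with this group do carry nonconstant bounded harmonic functions [KaVe, Er].

3. The Kähler hypothesis is needed, as the Inoue surface in [LZ, §4] shows.

## §3. Complete metabelian coverings of a compact Riemann surface

The Carathéodory pseudodistance $c_X(x,x')$ is the supremum of the Poincaré distances between $f(x)$ and $f(x')$ over all holomorphic $f:X\to\mathbb D$. We say that $X$ is *Carathéodory complete* if $c_X$ is a distance and all its closed balls are compact in $X$.

**3.1. Theorem.** *Let $C$ be a compact Riemann surface of genus at least $2$. Let $Y\to C$ be an abelian covering whose group has rank at least $3$, and let $X\to Y$ be the maximal abelian covering. Then $X\to C$ is metabelian, $X$ is Carathéodory complete, and bounded holomorphic functions give a local coordinate at every point of $X$.*

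If the rank is at most $2$, then $X$ is Liouville [LZ, Corollary 1.8]. We use the same functions $\varphi_y$ as [LySu] and [LZ]. Completeness comes from studying their multipliers as functions of $y$ near infinity.

*Proof.* The group $\pi_1(X)$ is the commutator subgroup of the normal subgroup $\pi_1(Y)$ of $\pi_1(C)$. Hence $X\to C$ is Galois and metabelian. The group of $X\to Y$ is the free abelian group $A=H_1(Y,\mathbb Z)$.

The surface $Y$ has one end. By the heat kernel estimates for coverings of polynomial growth of degree at least $3$ [VSCC], it has a Green function $g(z,y)$, which tends to $0$ when one variable is fixed and the other goes to infinity. Normalize its singularity to be $-\log|z-y|$. The function
$$
\varphi_y=\exp\big(-g(\cdot,y)-ig^*(\cdot,y)\big),
$$
where $g^*$ is a harmonic conjugate, is single-valued on $X$ and maps it to $\mathbb D$. Its zeros are simple and form the fibre over $y$. Moreover,
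$$
\varphi_y(ax)=\theta_a(y)\varphi_y(x),\qquad \theta_a(y)=\exp\Big(-i\int_a *\,dg(\cdot,y)\Big),\quad a\in A.
$$

For a simple closed curve $a$, the last integral is a double layer potential in $y$: it is harmonic off $a$ and jumps by $2\pi$ across $a$. A cycle can be moved off any given point. Therefore $\eta_a=d\arg\theta_a$ is a harmonic form on all of $Y$, additive in $a$, and its period along a cycle $b$ is $\pm2\pi$ times the intersection number $a\cdot b$.

Extend $a\mapsto\eta_a$ linearly to $H_1(Y,\mathbb R)$. Since $Y$ has one end, the natural map $H_1(Y,\mathbb R)\cong H^1_c(Y,\mathbb R)\to H^1(Y,\mathbb R)$ is injective. Thus
$$
[\eta_a]\ne0\quad\text{whenever }a\ne0.\tag{4}
$$

Let $x\in X$ lie over $y_0$. The function $\varphi_{y_0}$ is a local coordinate at $x$ and separates $x$ from all points not over $y_0$. If $a\ne0$, then by (4) we have $\theta_a(y)\ne1$ for some $y\ne y_0$, and $\varphi_y$ separates $x$ from $ax$. So $c_X$ is a distance.

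**Claim.** *For every $\rho>0$ the set $S=\{a\in A:c_X(x,ax)\le\rho\}$ is finite.*

*Proof of the Claim.* For $a\in S$ the points $\varphi_y(x)$ and $\theta_a(y)\varphi_y(x)$ are at Poincaré distance at most $\rho$. As $y\to\infty$, their common modulus $e^{-g(y_0,y)}$ tends to $1$. Hence $\theta_a(y)\to1$ uniformly in $a\in S$. So there is a compact bordered subsurface $\Omega\subset Y$ outside which every $\eta_a$, $a\in S$, is the differential of a harmonic function bounded by $1$.

The classes $[\eta_a]$, $a\in S$, then come from the finite-dimensional space $H^1(Y,Y\setminus\Omega;\mathbb R)$. By (4), $S$ spans a finite-dimensional subspace $E$ of $H_1(Y,\mathbb R)$.

Take a closed disc $D\subset Y\setminus\Omega$. By (4) and analytic continuation, $\max_D|\eta_a|$ is a norm on $E$. By the gradient estimate for bounded harmonic functions, $S$ is bounded in this norm. Since $A\cap E$ is discrete in $E$, the Claim follows.

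Now consider a closed $c_X$-ball $B$ centred at $x$. On $B$ the modulus of $\varphi_{y_0}$ stays away from $1$, so $B$ projects into a compact subset of $Y$. Thus $B\subset AT$ for a compact $T\subset X$. If $ax'\in B$ with $x'\in T$, then
$$
c_X(x,ax)\le c_X(x,ax')+c_X(x',x),
$$
and the right side is bounded. By the Claim only finitely many $a$ occur, so $B$ is compact. $\square$

## §4. Metabelian coverings in higher dimensions

Call two points of $X$ *inseparable* if all bounded holomorphic functions agree at them. We say that $X$ is *generically Carathéodory* if $H^\infty(X)$ separates the points of the complement of a proper analytic subset. We say that it is *almost Carathéodory* if each point is inseparable from only finitely many points.

**4.1. Theorem.** *Let $M$ be a compact complex manifold.*

*a) $M$ has a generically Carathéodory almost metabelian covering if and only if a finite covering of $M$ has a generically injective holomorphic map to a product of curves.*

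*b) $M$ has an almost Carathéodory almost metabelian covering if and only if a finite covering of $M$ has a finite holomorphic map to a product of curves.*

*c) If $M$ has a Carathéodory hyperbolic almost metabelian covering, then $M$ is projective, and a finite covering of $M$ is the normalization of a subvariety of a product of curves.*

*d) If a finite covering of $M$ has an injective holomorphic map to a product of curves, then $M$ has a Carathéodory complete almost metabelian covering.*

The proof is given in 4.5. Until then $M$ is projective, $\Gamma=\pi_1(M)$, and $\Gamma''$ is the second derived subgroup. Let $\phi_1,\dots,\phi_k$ be all the pencils of $M$. Denote their Fuchsian groups by $\Gamma_i$, the kernels of $\phi_{i*}$ by $L_i$, and their lifts by $z_i:\widetilde M\to\mathbb D$. Put
$$
\Phi=(z_1,\dots,z_k),\qquad K=\bigcap_jL_j,\qquad P_i=\bigcap_{j\ne i}L_j,\qquad Q_i=\Gamma_i/\phi_{i*}(P_i).
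$$
Empty intersections are understood to be the whole group.

The group $\Gamma/K$ acts cocompactly on $W=\widetilde M/K$ and properly discontinuously on $\mathbb D^k$. Hence $\Phi$ induces a proper map $W\to\mathbb D^k$. Its image $Z$ is an irreducible closed analytic subset. Let $\widehat Z$ be the normalization of $Z$.

**4.2. Proposition.** *Every $\Gamma''$-invariant bounded holomorphic function on $\widetilde M$ is pulled back from $\widehat Z$.*

*Proof.* Put $G=\Gamma/\Gamma''$ and $A=[G,G]$. Then $A$ is a finitely generated module over the noetherian ring $R=\mathbb Z[G/A]$. Let $\overline L_i$ be the image of $L_i$ in $G$, and put $B=\bigcap_i\overline L_i$.

**Claim.** *Let $\mathfrak p$ be a prime in the support of the $R$-module $B\cap A$, and let $\kappa$ be the fraction field of $R/\mathfrak p$. Then the natural character $\chi:G\to\kappa^*$ has finite image.*

*Proof of the Claim.* Suppose that the image is infinite. By Nakayama's lemma, every submodule of $A$ containing $B\cap A$ has a nonzero $R$-linear map to $\kappa_\chi$.

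Apply this first to $A$. The cohomology of the abelian group $G/A$ with coefficients in the nontrivial character $\chi$ vanishes in all degrees. The inflation–restriction sequence therefore gives
$$
H^1(G,\kappa_\chi)\cong\operatorname{Hom}_R(A,\kappa_\chi)\ne0.
$$
This space injects into $H^1(\Gamma,\kappa_\chi)$. By Theorem 1.4(b), $\chi$ is trivial on $L=\overline L_i$ for some $i$.

Write $L'=[L,L]$. The group $L/L'$ is a monodromy-equivariant quotient of the first homology of a smooth fibre of $\phi_i$, and the monodromy acts on it through the solvable group $G$. A connected solvable quotient of a semisimple group is trivial. So by Theorem 1.4(c) the action on $(L/L')\otimes\mathbb Q$ has finite image. Since $L/L'$ is finitely generated, a subgroup $G_1\subset G$ of finite index acts trivially on $L/L'$, and hence also on $L'/[L,L']$.

Now take a nonzero $R$-linear map $\lambda:L\cap A\to\kappa_\chi$. It vanishes on $[L,L']$, because $L'\subset L\cap A$ and $\chi(L)=1$. For $g\in G_1$ we have, in module notation,
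$$
(g-1)^2(L\cap A)\subset(g-1)L'\subset[L,L'].
$$
Thus $(\chi(g)-1)^2\lambda=0$, so $\chi(G_1)=1$. This contradiction proves the Claim.

The module $B\cap A$ has a finite filtration with quotients $R/\mathfrak p$, where each $\mathfrak p$ lies in its support. By the Claim, $G$ acts on each quotient through a finite group. Hence $B\cap A\subset FC_m(G)$ for some $m$. As $[B,G]\subset B\cap A$, we get $B\subset FC_{m+1}(G)$.

By Theorem 1.2(a), $B$ consists of periods of $\widetilde M/\Gamma''$. The image of $K$ lies in $B$, so the given function descends to $W$. It descends further to the normal space $S$ in the Stein factorization $W\to S\to\widehat Z$. Lemma 1.6, applied to $S\to\widehat Z$, finishes the proof. $\square$

To return to compact quotients we use the commutator argument of [BHMS] for subdirect products and the separability argument of Scott [Sc].

**4.3. Lemma.** *Each $Q_i$ is almost nilpotent. It is finite if $k\le2$ and almost abelian if $k=3$.*

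*Proof.* The case $k=1$ is trivial. For $j\ne i$, a smooth fibre of $\phi_j$ is not contracted by $\phi_i$, since the pencils are distinct. It therefore has a nonconstant holomorphic map to $\mathbb D/\phi_{i*}(L_j)$, and this surface must be compact. So $H=\bigcap_{j\ne i}\phi_{i*}(L_j)$ has finite index in $\Gamma_i$.

Given $k-1$ elements of $H$, lift one of them to each $L_j$, $j\ne i$. The iterated commutator of the lifts lies in $P_i$. Hence $\phi_{i*}(P_i)$ contains the $(k-1)$-st term of the lower central series of $H$. $\square$

**4.4. Lemma.** *Let $I\subset\{1,\dots,k\}$. For $i\in I$ let $G_i=\Gamma_i/N_i$ be a residually finite quotient, and put $X_i=\mathbb D/N_i$. Let $Z_I$ and $\Lambda$ be the images of $\widetilde M$ and $\Gamma$ in $\prod_I X_i$ and $\prod_I G_i$. Then there are subgroups $G_i^0\subset G_i$ of finite index, acting freely on $X_i$, such that the map*
$$
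Z_I/\Lambda^0\longrightarrow\prod_I X_i/G_i^0,\qquad \Lambda^0=\Lambda\cap\prod_I G_i^0,
$$
*is injective.*

*Proof.* The image of $P_1\cdots P_k$ is contained in $\Lambda$ and is normal in $\prod G_i$. By Lemma 4.3 the quotient is finitely generated and almost nilpotent. In such a group every subgroup is an intersection of subgroups of finite index (Mal'cev; see [Se]). So the same is true of $\Lambda$ in $\prod G_i$.

Choose a compact $T\subset Z_I$ with $\Lambda T=Z_I$. Only finitely many $g\in\prod G_i$ satisfy $gT\cap T\ne\emptyset$. Choose a subgroup $H\supset\Lambda$ of finite index which omits those of them that are not in $\Lambda$. Then $g\in H$ and $gZ_I\cap Z_I\ne\emptyset$ imply $g\in\Lambda$.

It remains to take normal subgroups $G_i^0$ of finite index with $\prod G_i^0\subset H$. By residual finiteness they can be chosen to avoid the finitely many conjugacy classes of nontrivial elements with a fixed point. $\square$

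**4.5.** *Proof of Theorem 4.1.*

*Sufficiency in (a) and (b), and part (d).* Let $M'\to M$ be a finite covering and $M'\to\prod C_i$ the given map. Take coverings $X_i\to C_i$ as in Theorem 3.1, and let $X'$ be a component of the pull-back of $\prod X_i$ to $M'$. The map $X'\to\prod X_i$ is proper, and it is generically injective, finite or injective whenever the given map is. So $X'$ is generically Carathéodory, almost Carathéodory or Carathéodory complete, respectively.

The covering $X'\to M'$ is metabelian. In particular $\pi_1(X')$ has finitely many conjugates in $\pi_1(M)$. Their intersection defines an almost metabelian covering $X\to M$. This $X$ is a closed submanifold of a finite power of $X'$, and each projection to $X'$ is a covering. Hence $X$ inherits the property in question.

*Necessity: reduction to a projective base.* Let $X\to M$ be an almost metabelian covering which is generically or almost Carathéodory. Replacing $M$ by a finite covering, we may assume that it is metabelian. Put $n=\dim M$. By the rank theorem, some $n$ bounded holomorphic functions have independent differentials at some point $x_0\in X$.

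It follows that the canonical bundle of $M$ is big (cf. [Ki]); we recall the argument. Let $\mu$ be the supremum of the pull-backs of the Poincaré volume form under all holomorphic maps $F:X\to\mathbb D^n$. It is invariant under the Galois group. It suffices to use the compact family of maps with $F(x_0)=0$, and in local coordinates
$$
\log\mu=\max_F\Big(\log|\det F'|^2-2\sum_j\log(1-|F_j|^2)\Big)+\mathrm{const}.
$$
So $\mu^{-1}$ is a singular metric on the canonical bundle with positive curvature current. Near $x_0$ only maps with $|\det F'|$ bounded below contribute to the maximum, and the corresponding functions are uniformly strictly plurisubharmonic. Hence the absolutely continuous part of the curvature has $n$-th power of positive mass. By Popovici's criterion [Po], valid on any compact complex manifold, this implies bigness.

Thus $M$ is Moishezon and has a smooth projective modification $M^*\to M$. The fundamental groups are the same, and holomorphic functions on $\widetilde{M^*}$ descend to $\widetilde M$. We define $\Phi$, $K$ and $Z$ using the pencils of $M^*$. Proposition 4.2 and Lemma 4.4 then hold for $M$.

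*Necessity: the map.* Let $\pi:\widetilde M\to X$ and $\widehat\Phi:\widetilde M\to\widehat Z$ be the natural maps. By Proposition 4.2, $\pi$ sends each fibre of $\widehat\Phi$ to a set of mutually inseparable points.

If $X$ is almost Carathéodory, these fibres are countable. So the proper map $W\to\widehat Z$ is finite.

Suppose instead that $H^\infty(X)$ separates the points outside a proper analytic subset $E$. Then every positive-dimensional component of a fibre lies in $\pi^{-1}(E)$, so $\dim\widehat Z=n$. Almost every $z\in\widehat Z$ lies outside $\widehat\Phi(\pi^{-1}E)$. Almost every $z$ also has trivial stabilizer in $\Gamma/K$, since all the $z_i$ are nonconstant. Two points over such a $z$ have the same image in $X$. They therefore differ by an element of $\Gamma$ fixing $z$, that is, by an element of $K$. So $W\to\widehat Z$ is generically injective.

Apply Lemma 4.4 with all the indices and $N_i=1$. Then $W/\Lambda^0$ is a finite covering of $M$, and it maps onto the subvariety $Z/\Lambda^0$ of a product of curves. The map is finite in the first case and generically injective in the second. This proves (a) and (b).

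If $X$ is Carathéodory hyperbolic, the map has both properties, so it is the normalization. Then $W/\Lambda^0$ is projective, and hence so is $M$. This proves (c). $\square$

Under the following hypothesis, the necessary condition in (c) can be improved to the sufficient condition in (d).

**4.6. Theorem.** *Let $M$ be a projective manifold for which all the $Q_i$ are Varopoulos groups. If $M$ has a Carathéodory hyperbolic metabelian covering $X$, then a finite covering of $M$ has an injective holomorphic map to a product of curves.*

*Proof.* Let $\mathcal H$ be $H^\infty(X)$ lifted to $\widetilde M$, and let $\mathcal H_i$ be the subspace of $L_i$-invariant functions. Each element of $\mathcal H_i$ is a function of $z_i$. By Proposition 4.2, $K$ acts trivially on $\mathcal H$. Since $[P_i,L_i]\subset K$, the actions of $P_i$ and $L_i$ on $\mathcal H$ commute.

**Claim 1.** *For $f\in\mathcal H$ and $x\in\widetilde M$ there is $h_x\in\mathcal H_i$ with $\|h_x\|_\infty\le\|f\|_\infty$ and $h_x(px)=f(px)$ for all $p\in P_i$.*

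*Proof of Claim 1.* By Montel's theorem we may assume that $x$ lies over a smooth fibre of $\phi_i$. Then the fibre $F$ of $z_i$ through $x$ is connected, and $F/L_i$ is compact.

Let $\mathcal B$ and $\mathcal B_i$ be the unit balls of $\mathcal H$ and $\mathcal H_i$. For a finitely supported family of numbers $(c_p)_{p\in P_i}$ put $Tf=\sum c_p\,f\circ p$. The continuous plurisubharmonic function $u=\max_{f\in\mathcal B}|Tf|$ is $L_i$-invariant, and hence constant on $F$.

If $f\in\mathcal B$ and $Tf(x)=u(x)$, then $Tf\equiv u(x)$ on $F$ by the maximum principle. So the nonempty compact convex set of such $f$ is invariant under $L_i$. This group acts on it through a metabelian quotient, and therefore has a fixed point.

Thus $\operatorname{Re}Tf(x)$ has the same maximum on $\mathcal B_i$ as on $\mathcal B$, for every $T$. By the Hahn–Banach theorem, $\mathcal B_i$ and $\mathcal B$ have the same image in $\mathbb C^{P_i}$ under $f\mapsto(f(px))_p$. This proves Claim 1.

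**Claim 2.** *The function $h_x$ is unique and depends holomorphically on $x$.*

*Proof of Claim 2.* The action of $\phi_{i*}(P_i)$ on $\mathbb D$ is ultra-Liouville. This follows from Theorem 1.2(c) after intersecting with a torsion-free subgroup of finite index in $\Gamma_i$. By Theorem 1.2(b), the operator
$$
R_x:\mathcal H\to\ell^\infty(P_i),\qquad R_xh=(h(px))_p,
$$
is isometric on $\mathcal H_i$. This gives uniqueness.

By Cauchy's estimates $R_x$ is holomorphic in $x$ for the operator norm. From $R_xh_x=R_xf$ we obtain
$$
R_x(h_{x'}-h_x)=(R_{x'}-R_x)(f-h_{x'}).
$$
This shows first that $h_x$ is norm continuous, and then that its difference quotients along complex coordinate lines converge. Claim 2 follows.

For $y\in\widetilde M$ define $(S_i^yf)(x)=h_x(y)$. This is a bounded holomorphic function of $x$. By uniqueness it is invariant under $P_i$, and under every normal subgroup of $\Gamma$ that fixes both $f$ and $\mathcal H_i$ pointwise. In particular, $S_i^yf\in\mathcal H$, and it is $P_j$-invariant whenever $f$ is. Also $(S_i^yf)(y)=f(y)$.

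It follows that $S_k^y\cdots S_1^yf$ is invariant under $P=P_1\cdots P_k$. The group $\Gamma/P$ embeds in $\prod Q_i$, so it is almost nilpotent. By Theorem 1.2(a),
$$
S_k^y\cdots S_1^yf\equiv f(y).
$$
If no $\mathcal H_i$ separates $y$ from $y'$, then $S_i^y=S_i^{y'}$ for all $i$, and so $f(y)=f(y')$. Hence the spaces $\mathcal H_i$ together separate the points of $X$.

Put $N_i=\phi_{i*}(\pi_1X)$ and $X_i=\mathbb D/N_i$, so that $\mathcal H_i=H^\infty(X_i)$. Let $I$ be the set of $i$ for which $X_i$ is not Liouville. We have shown that $X\to\prod_IX_i$ is injective.

The groups $\Gamma_i/N_i$ are finitely generated and metabelian, hence residually finite [Ha]. By Lemma 4.4 a finite covering of $M$ injects into $\prod_IX_i/G_i^0$. Each factor has a non-Liouville covering, so its genus is at least $2$. $\square$

**4.7. Remark.** The hypothesis of Theorem 4.6 holds if the image of $\Gamma$ in $\prod\Gamma_i$ has finite index. It also holds whenever $k\le3$.

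Indeed, by Lemma 4.3 we need only bound the rank of the almost abelian group $Q_3$ when $k=3$. A real character of a finite index subgroup of $Q_3$ factors both through a subgroup of $\Gamma_3$ and through a finite index subgroup of $\Gamma_1\times\Gamma_2$. Taking $(1,0)$-parts on a finite covering of $M$ gives a relation
$$
a_3(z_3)\,dz_3=a_1(z_1)\,dz_1+a_2(z_2)\,dz_2.
$$
The $dz_i$ are pairwise independent at a general point. For two nonzero relations $(a_i)$ and $(b_i)$ we therefore have $b_1/a_1=b_2/a_2=b_3/a_3$, and this function is constant. So the relations span at most a complex line, and the rank is at most $2$.

**4.8. Question.** Does Theorem 4.6 hold without the hypothesis on the groups $Q_i$? If so, the condition in Theorem 4.1(d) characterizes the compact complex manifolds with a Carathéodory hyperbolic almost metabelian covering.
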